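\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{results}{Main results}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Tor}{\mathcal{T}\!\mathit{or}}

\begin{document}

\title{A short proof of the restriction theorems\\ for semistable sheaves}
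\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pavel showed that a torsion-free sheaf on a smooth projective variety which is
(semi)stable for a truncation of the Hilbert polynomial keeps this property on a
general hypersurface of large degree. We give a short proof, valid in any
characteristic, which rests on a dimension count and B\'ezout's theorem. No
earlier restriction theorem is assumed, so the argument also reproves the
theorems of Mehta and Ramanathan.
\end{abstract}

\section{Introduction}

Many arguments about semistable sheaves proceed by induction on the dimension.
They depend on restriction theorems, which guarantee that (semi)stability
survives the passage to a suitable divisor.

For slope-(semi)stability, several methods are known. Mehta and Ramanathan
\cite{MR82,MR84} degenerate the divisor to a reducible one and compare
destabilizing quotients in different degrees. Flenner \cite{Fle} obtained an
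effective result for semistability in characteristic zero. Bogomolov \cite{Bog},
Hein \cite{Hein} and, in full generality, Langer \cite{Lan04} derived effective
results for stability from inequalities for the discriminant; see also
\cite{Lan22}. The finer notion of $\ell$-(semi)stability takes into account
$\ell$ coefficients of the reduced Hilbert polynomial
(Definition~\ref{def:ss}). Its restriction theorems were conjectured by Langer
\cite[Conj.~3.13]{Lan09} and proved by Pavel \cite{Pav}, who applied them to the
construction of a moduli space.

\begin{results}
Fix a smooth projective variety $X$ of dimension $n\geq 2$ over an algebraically
closed field $k$ of any characteristic, together with a very ample line bundle
$\cO_X(1)$. We give a new proof of the two main theorems of \cite{Pav}.

\begin{theorem}\label{thm:ss}
Suppose that $1\leq \ell<n$ and that $E$ is a torsion-free $\ell$-semistable
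sheaf on $X$. Then for every sufficiently large $a$ and general
$D\in|\cO_X(a)|$, the sheaf $E|_D$ is $\ell$-semistable.
\end{theorem}

\begin{theorem}\label{thm:st}
Suppose that $1\leq \ell<n$ and that $E$ is a torsion-free $\ell$-stable sheaf
on $X$. Then for every sufficiently large $a$ and general $D\in|\cO_X(a)|$, the
sheaf $E|_D$ is $\ell$-stable.
\end{theorem}

For $\ell=1$ these are the theorems of Mehta and Ramanathan. Taking $\ell=n-1$
in Theorem~\ref{thm:ss} shows that Gieseker-semistability is preserved. Our proof
also makes the word ``general'' precise: it is enough that $D$ be smooth and miss
a finite set of points, which depends on $E$ and $\ell$ but not on $a$.

To our knowledge, the only earlier proof for $\ell\geq2$ is that of \cite{Pav}.
It takes the slope-semistable case as given and carries the degeneration method
through the successive coefficients of the Hilbert polynomial, using relative
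Harder--Narasimhan filtrations. A second degeneration argument, based on extended
socles, then handles stability. We need none of these tools, and no inequality
for the discriminant.

Instead we work on a single smooth divisor $D$ of large degree $a$. The main
observation is that a destabilizing quotient $G$ of $E|_D$, of rank $s$, embeds
in $\cO_D(m)^{\oplus s}$ with $m$ \emph{independent of $a$}. The map
$E\to\cO_D(m)^{\oplus s}$ therefore lifts to $X$. The image of the lift is a
quotient $Q$ of $E$ of rank $s$, and there is an exact sequence
\[
  0\to T\to Q|_D\to G\to 0 .
\]
All the lifts lie in a fixed finite-dimensional vector space, which bounds the
multiplicity of $T$. On the other hand, if $E$ is $\ell$-stable and $E|_D$ is
$(\ell-1)$-semistable, this multiplicity is at least $a/\rk(E)$. So $G$ cannot
exist when $a$ is large, and both theorems follow by induction on $\ell$.

Several ingredients have precedents. Studying the determinant of $G$ and lifting
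maps from $D$ by the Enriques--Severi--Zariski lemma are ideas of Mehta and
Ramanathan, also used in \cite{Pav}, where the proof is likewise an induction on
$\ell$. We deduce the semistable case from the stable one as in
\cite[Cor.~5.4]{Lan04}. The bound on $m$ (Lemma~\ref{lem:line}) adapts a classical
way of treating pencils of low degree on a plane curve: cut out the pencil by
auxiliary curves, remove the fixed part, and count base points. For this circle
of ideas, which goes back to Max Noether, see \cite{Nam,Har86}, and for related
results on extending pencils from a divisor see \cite{Ser,Pao}.
\end{results}

\section{Preliminaries}

We keep $X$, $n$, $k$ and $\cO_X(1)$ as above, and write $H$ for the class of
$\cO_X(1)$ and $\Pi_a=|\cO_X(a)|$ for $a\geq1$. Sheaves are coherent, and degrees
of cycles are taken with respect to $H$. The Hilbert polynomial $P(F)\in\Q[x]$ of
a nonzero sheaf $F$ of dimension $d$ has leading term $\mult(F)\,x^d/d!$. The
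positive integer $\mult(F)$ is the \emph{multiplicity} of $F$; it is unchanged by
twisting. We put $\mult(0)=0$.

Let $Y\subset X$ be a smooth closed subvariety of dimension $d\geq 1$. For a sheaf
$E$ of positive rank on $Y$ we set
\[
  \deg E=c_1(E)\cdot H^{d-1},\qquad p(E)=P(E)/\rk(E).
\]
For $0\leq\ell\leq d$, let $p_\ell(E)$ be the sum of the terms of $p(E)$ of degree
at least $d-\ell$. Polynomials are ordered lexicographically. Thus
$p_\ell(Q)>p_\ell(E)$ means that $p(Q)-p(E)$ has degree at least $d-\ell$ and
positive leading coefficient.

\begin{definition}\label{def:ss}
A nonzero sheaf $E$ on $Y$ is \emph{$\ell$-semistable} if it is torsion-free and
$p_\ell(F)\leq p_\ell(E)$ whenever $F\subset E$ and $0<\rk(F)<\rk(E)$. It is
\emph{$\ell$-stable} if moreover these inequalities are strict.
\end{definition}

For $\ell\geq 1$ this is the notion used in \cite{Pav}. Since $p_0(E)$ does not
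depend on $E$, being $0$-semistable just means being torsion-free. By
Riemann--Roch, comparing $p_1$ amounts to comparing the slopes $\deg/\rk$.

\subsection*{Properties of $\ell$-semistability}

An $\ell$-semistable sheaf is $(\ell-1)$-semistable, and twisting by $\cO(1)$ does
not affect $\ell$-(semi)stability. Saturating a subsheaf does not decrease
$p_\ell$. Hence, by additivity of $P$, the condition in Definition~\ref{def:ss} is
equivalent to $p_\ell(Q)\geq p_\ell(E)$ (resp.\ $>$) for all torsion-free
quotients $Q$ of $E$ with $0<\rk(Q)<\rk(E)$.

\begin{lemma}\label{lem:ext}
Let $0\to F\to E\to Q\to0$ be an exact sequence of nonzero torsion-free sheaves
on $Y$ with the same $p_\ell$. Then $E$ is $\ell$-semistable if and only if $F$
and $Q$ are.
\end{lemma}

\begin{proof}
Subsheaves of $F$ are subsheaves of $E$, and quotients of $Q$ are quotients of
$E$. This gives one direction. Conversely, a nonzero $E'\subset E$ is an extension
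of a subsheaf of $Q$ by a subsheaf of $F$. Each of the two is zero or has
$p_\ell\leq p_\ell(E)$, so $p_\ell(E')\leq p_\ell(E)$ by additivity.
\end{proof}

\subsection*{Divisors of large degree}

We use three classical facts, all valid in any characteristic.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:bertini}
A general hyperplane section of a smooth locally closed subvariety of projective
space is smooth (Bertini; see \cite[Thm.~6.3]{Jou}). In particular the smooth
members of $\Pi_a$ form a dense open set. They are connected
\cite[III, Cor.~7.9]{Har77}, hence integral.

\item\label{F:esz}
There is $j_0\geq1$ such that $H^1(X,\cO_X(-j))=0$ for $j\geq j_0$
(Enriques--Severi--Zariski; see \cite[III, Cor.~7.8]{Har77}). Hence for every
$D\in\Pi_a$ the restriction map $H^0(X,\cO_X(t))\to H^0(D,\cO_D(t))$ is bijective
as soon as $a-t\geq j_0$.

\item\label{F:span}
An integral closed subvariety $V$ of projective space spans a linear subspace of
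dimension at most $\deg V+\dim V-1$ \cite[Prop.~0]{EH}.
\end{enumerate}

\subsection*{The Hilbert polynomial}

Let $E\neq 0$ be torsion-free on $X$ and let $D\in\Pi_a$ be smooth. The equation of
$D$ defines an injection $E(-a)\to E$, that is, $\Tor_1(E,\cO_D)=0$. It follows
that $\rk(E|_D)=\rk(E)$, that $\deg(E|_D)=a\deg E$, and that
\begin{equation}\label{eq:hilb}
  p(E|_D)=\Delta_a\, p(E),\qquad\text{where }(\Delta_a f)(x)=f(x)-f(x-a).
\end{equation}
The operator $\Delta_a$ kills constants. If $f$ has leading term
$\lambda x^e/e!$ with $e\geq1$, then $\Delta_af$ has leading term
$a\lambda x^{e-1}/(e-1)!$.

We also need a uniform bound for multiplicities. Recall that a sheaf is
\emph{pure} if all its nonzero subsheaves have the same dimension.

\begin{lemma}\label{lem:mult}
Let $S$ be a $k$-scheme of finite type and $\cC$ a sheaf on $S\times X$. There is
an integer $b$ such that $\mult(T)\leq b$ for all closed points $y\in S$ and all
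subsheaves $T\subset\cC_y$.
\end{lemma}

\begin{proof}
By Noetherian induction, we may assume that $S$ is integral and replace it by a
nonempty open subset. Filtering the generic fibre of $\cC$ by dimension of support
gives a finite filtration with pure factors. After shrinking $S$, it extends to a
filtration of $\cC$ whose factors $\cC_i$ are flat over $S$. Purity of the fibres
is an open condition in a flat family \cite[Prop.~2.3.1]{HL}, so we may also
assume that all $\cC_{i,y}$ are pure.

By flatness the filtration restricts to one of $\cC_y$, and $T$ inherits a
filtration with factors $T_i\subset\cC_{i,y}$. Each $T_i$ is zero or has the same
dimension as $\cC_{i,y}$. Therefore
\[
  \mult(T)\leq\sum_i\mult(T_i)\leq\sum_i\mult(\cC_{i,y}),
\]
and the last sum is independent of $y$ by flatness.
\end{proof}

\section{Restriction theorems for $\ell$-semistability}

We begin with two results on extending sheaves from $D$ to $X$, in which stability
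plays no role. In both of them, the lower bound implicit in ``$a\gg0$'' is
independent of $D$ and of the sheaves given on $D$.

\begin{lemma}\label{lem:line}
Let $c\geq0$ be an integer and put $m=2(c+H^n)$. The following holds for $a\gg0$
and every smooth $D\in\Pi_a$. If $L$ is a line bundle on $D$ with $\deg L\leq ca$,
generated by its global sections outside a closed subset of codimension at least
$2$ in $D$, then there is an injection $L\to\cO_D(m)$.
\end{lemma}

\begin{proof}
The global sections of $L(1)$ define an immersion of the open set on which $L$ is
generated, and this set meets every prime divisor of $D$. By \ref{F:bertini}, the
system $|L(1)|$ has a reduced member $Z$. Having no fixed component, it also has a
member $Z'$ with no component in common with $Z$. Note that
\[
  \deg Z=\deg L+aH^n\leq ma/2 .
\]
Since $L$ embeds in $L(1)\cong\cO_D(Z)$, it suffices to find a nonzero section of
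$\cO_D(m)$ vanishing on $Z$.

\smallskip
\emph{Step 1: $Z$ lies on a member of $\Pi_t$, where $t=\lfloor a/2\rfloor$.}
In the embedding given by $|\cO_X(t)|$, a component $Z_i$ of $Z$ has dimension
$n-2$ and degree $t^{n-2}\deg Z_i$. By \ref{F:span}, vanishing on $Z_i$ imposes at
most
\[
  t^{n-2}\deg Z_i+n-2\leq (n-1)\,t^{n-2}\deg Z_i
\]
linear conditions on $H^0(X,\cO_X(t))$. As $Z$ is reduced, vanishing on $Z$
imposes at most $(n-1)\,t^{n-2}\,ma/2=O(a^{n-1})$ conditions, whereas
$h^0(X,\cO_X(t))$ grows like $a^n$. So for $a\gg0$ some nonzero
$g\in H^0(X,\cO_X(t))$ vanishes on $Z$.

\smallskip
\emph{Step 2: $Z$ lies on a divisor $B\subset X$ with $\deg B\leq m$.}
By \ref{F:esz} we have $g|_D\neq0$, say $\divi(g|_D)=Z+R$ with $R\geq 0$, and there
is $g'\in H^0(X,\cO_X(t))$ with $\divi(g'|_D)=Z'+R$. Write
\[
  \divi(g)=B+N,\qquad \divi(g')=B'+N,
\]
where $B$, $B'$, $N$ are effective and $B$, $B'$ have no common component. None of
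them contains $D$. Then $B|_D-B'|_D=Z-Z'$, and the divisor
\[
  W=B|_D-Z=B'|_D-Z'
\]
on $D$ is effective, because $Z$ and $Z'$ have no common component. It is thus a
closed subscheme of the complete intersection $B\cap B'$. Both are empty or of
pure dimension $n-2$, so B\'ezout's theorem gives
\[
  \deg W\leq B\cdot B'\cdot H^{n-2}=t\deg B-B\cdot N\cdot H^{n-2}\leq t\deg B .
\]
For the last inequality, note that $B$ and $B'$ are linearly equivalent and that
each component of $N$ meets at least one of them properly. We conclude that
\[
  a\deg B=\deg Z+\deg W\leq \frac{a}{2}\,m+\frac a2\deg B,
\]
that is, $\deg B\leq m$.

\smallskip
\emph{Step 3: $Z$ lies on a member of $\Pi_m$.}
Let $\pi\colon X\to\PP^n$ be a finite linear projection. Then $\pi_*B$ is an
effective divisor of degree $\deg B\leq m$, and $B\leq\pi^*\pi_*B$. Hence some
nonzero section of $\cO_X(m)$ vanishes on $B$. Its restriction to $D$ vanishes on
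$Z$, and is nonzero when $a>m$.
\end{proof}

\begin{prop}\label{prop:extension}
Let $E$ be a globally generated torsion-free sheaf on $X$ and $c\geq0$ an integer.
There is an integer $b$ such that the following holds for $a\gg0$ and every smooth
$D\in\Pi_a$. For each nonzero torsion-free quotient $G$ of $E|_D$ with
$\deg G\leq ca$, there are a torsion-free quotient $Q$ of $E$ with
$\rk(Q)=\rk(G)$ and an exact sequence
\[
  0\to T\to Q|_D\to G\to0\qquad\text{with }\mult(T)\leq b .
\]
\end{prop}

\begin{proof}
Let $s=\rk(G)$ and $L=\det G=(\Lambda^sG)^{\vee\vee}$. The sheaf $G$ is globally
generated, and it is locally free outside a closed subset of codimension at least
$2$ in $D$. So Lemma~\ref{lem:line} gives an injection $L\to\cO_D(m)$, with
$m=2(c+H^n)$. Choose global sections $\sigma_1,\dots,\sigma_s$ of $G$ which form a
basis at the generic point. The map
\[
  G\to L^{\oplus s},\qquad
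  v\mapsto(\sigma_1\wedge\dots\wedge\sigma_{i-1}\wedge v\wedge
  \sigma_{i+1}\wedge\dots\wedge\sigma_s)_{1\leq i\leq s},
\]
is generically bijective, hence injective. Thus $G$ is the image of a morphism
$\psi\colon E\to\cO_D(m)^{\oplus s}$.

Fix, independently of $D$, a presentation
$\cO_X(-q)^{\oplus u_1}\to\cO_X^{\oplus u_0}\to E\to0$ with $q\geq0$, and let
$a\geq m+q+j_0$. By \ref{F:esz}, the map $\cO_X^{\oplus u_0}\to\cO_D(m)^{\oplus s}$
induced by $\psi$ lifts to $\cO_X(m)^{\oplus s}$. On $\cO_X(-q)^{\oplus u_1}$ the
lift is given by sections of $\cO_X(m+q)$ which vanish on $D$, and these are zero.
So $\psi$ lifts to a morphism
\[
  \varphi\colon E\to\cO_X(m)^{\oplus s}.
\]
Let $Q$ be its image and $C$ its cokernel. Restricting
$0\to Q\to\cO_X(m)^{\oplus s}\to C\to0$ to $D$, we obtain a map
$Q|_D\to\cO_D(m)^{\oplus s}$ with image $G$ and with kernel
\[
  T=\Tor_1(C,\cO_D)=\Ker\bigl(C(-a)\to C\bigr).
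\]
Being a subsheaf of $\cO_X(m)^{\oplus s}$, the sheaf $Q$ is torsion-free of rank at
most $s$. Its rank equals $s$ because $Q|_D$ surjects onto $G$.

Finally, $T(a)$ is a subsheaf of $C$, and $C$ is a fibre of the cokernel of the
tautological morphism on $S\times X$, where $S$ is the affine space
$\Hom(E,\cO_X(m)^{\oplus s})$. This family depends only on $E$, $m$ and $s$.
Applying Lemma~\ref{lem:mult} for $s=1,\dots,\rk(E)$ yields the bound $b$.
\end{proof}

We now turn to the theorems. Let us say that a property holds for \emph{almost all
$D$} if there are an integer $a_0$ and a finite set $\Sigma$ of closed points of
$X$ such that it holds for every smooth $D\in\Pi_a$ with $a\geq a_0$ and
$D\cap\Sigma=\emptyset$. By \ref{F:bertini}, these divisors form a dense open
subset of $\Pi_a$ for each $a\geq a_0$. So Theorems~\ref{thm:ss} and~\ref{thm:st}
follow from the two statements below, for $1\leq\ell<n$.

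\begin{enumerate}[leftmargin=4em]
\item[$(SS_\ell)$] If $E$ is $\ell$-semistable on $X$, then $E|_D$ is
$\ell$-semistable for almost all $D$.
\item[$(S_\ell)$] If $E$ is $\ell$-stable on $X$, then $E|_D$ is $\ell$-stable for
almost all $D$.
\end{enumerate}

We prove $(SS_0)$ and then each implication in the chain
\[
  (SS_0)\Rightarrow(S_1)\Rightarrow(SS_1)\Rightarrow\dots\Rightarrow
  (S_{n-1})\Rightarrow(SS_{n-1}).
\]

\subsection*{The case of $\ell$-semistability}

\begin{lemma}\label{lem:ss}
Statement $(SS_0)$ holds, and $(S_\ell)$ implies $(SS_\ell)$ for $1\leq\ell<n$.
\end{lemma}

\begin{proof}
A torsion-free sheaf $E$ embeds in a locally free sheaf $M$. Let $\Sigma$ consist
of one closed point from the closure of each associated point of $M/E$. If $D$
misses $\Sigma$, then $\Tor_1(M/E,\cO_D)=0$. So $E|_D$ embeds in $M|_D$ and is
torsion-free. This is $(SS_0)$.

Now assume $(S_\ell)$, and let $E$ be $\ell$-semistable. We use induction on the
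rank. If $E$ is $\ell$-stable, for instance of rank one, then $(S_\ell)$ applies.
Otherwise there is an exact sequence $0\to F\to E\to Q\to0$ of nonzero
torsion-free sheaves with the same $p_\ell$. By Lemma~\ref{lem:ext} and induction,
$F|_D$ and $Q|_D$ are $\ell$-semistable for almost all $D$. The sequence stays
exact on $D$ because $Q$ is torsion-free, and its three terms still have the same
$p_\ell$ by \eqref{eq:hilb}. Lemma~\ref{lem:ext} now shows that $E|_D$ is
$\ell$-semistable.
\end{proof}

\subsection*{The case of $\ell$-stability}

\begin{prop}\label{prop:st}
Let $1\leq\ell<n$ and let $E$ be $\ell$-stable on $X$. For $a\gg0$, if
$D\in\Pi_a$ is any smooth divisor such that $E|_D$ is $(\ell-1)$-semistable, then
$E|_D$ is $\ell$-stable.
\end{prop}

\begin{proof}
After twisting we may assume that $E$ is globally generated, so $\deg E\geq0$. Put
$r=\rk(E)$, and let $b$ be given by Proposition~\ref{prop:extension} for
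$c=\deg E$. Take $a>rb$ so large that this proposition applies.

Suppose that $E|_D$ has a torsion-free quotient $G$ of rank $s$, with $0<s<r$ and
$p_\ell(G)\leq p_\ell(E|_D)$. Since $E|_D$ is $(\ell-1)$-semistable, we have
$p_{\ell-1}(G)=p_{\ell-1}(E|_D)$. Hence the polynomial
\[
  \varepsilon=p(E|_D)-p(G)
\]
has degree at most $n-1-\ell$, and its coefficient of $x^{n-1-\ell}$ is
nonnegative. Comparing slopes, we also get
$\deg G\leq\frac sr\,a\deg E\leq ca$. Let $Q$ and $T$ be as in
Proposition~\ref{prop:extension}.

As $E$ is $\ell$-stable, the polynomial $\delta=p(Q)-p(E)$ has leading term
$\lambda x^e/e!$ with $\lambda>0$ and $e\geq n-\ell\geq1$. Moreover
$rs\,\delta=rP(Q)-sP(E)$ is integer-valued, so $\lambda\geq1/(rs)$. By
\eqref{eq:hilb},
\[
  \frac{P(T)}{s}=p(Q|_D)-p(G)=\Delta_a\delta+\varepsilon .
\]
The leading term of $\Delta_a\delta$ is $a\lambda x^{e-1}/(e-1)!$. Since
$e-1\geq n-1-\ell$, adding $\varepsilon$ does not change the degree and does not
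decrease the leading coefficient. Therefore
\[
  \mult(T)\geq sa\lambda\geq a/r>b,
\]
a contradiction.
\end{proof}

An $\ell$-stable sheaf is $(\ell-1)$-semistable, so Proposition~\ref{prop:st} shows
that $(SS_{\ell-1})$ implies $(S_\ell)$. Together with Lemma~\ref{lem:ss}, this
proves Theorems~\ref{thm:ss} and~\ref{thm:st}.

\begin{remark}
For $\ell=1$, Proposition~\ref{prop:st} says that a slope-stable sheaf $E$ stays
slope-stable on \emph{every} smooth divisor $D$ of large degree for which $E|_D$ is
torsion-free. This recovers \cite[Thm.~5.2]{Lan04} for smooth divisors, without its
explicit bound on the degree. In the semistable case the set $\Sigma$ cannot be
dispensed with, even for vector bundles on surfaces \cite[Example~1.9]{Graf}.
\end{remark}

\end{document}
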